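\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}

\title{\textbf{Monochromatic Components in Dense Three-Coloured Graphs, and a Conjecture of Guggiari and Scott}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Guggiari and Scott, and independently Rahimi, showed that minimum degree $\frac56n$ forces a monochromatic component of order $\frac n2$ in a $3$-edge-coloured graph on $n$ vertices. We determine the proportion of the vertices that a monochromatic component is forced to cover for every minimum degree down to $\frac34n$. The answer has five linear pieces and two jumps, and the proof uses no computer. We also disprove the conjecture of Guggiari and Scott for $k$ colours. It fails for every prime power $k\geq4$, and for infinitely many $k$ it overestimates the permitted number of non-neighbours by a constant factor.
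\end{abstract}

\section{Introduction}
However the edges of a complete graph are coloured red and blue, one of the two colour classes is connected and spanning. The analogue of this remark of Erd\H{o}s and Rado for more colours is due to Gy\'arf\'as.

\begin{theorem}[Gy\'arf\'as \cite{G77}]\label{thm:Kn}
For $k\geq2$, every $k$-edge-colouring of $K_n$ has a monochromatic component with at least $\frac n{k-1}$ vertices.
\end{theorem}

\noindent
Gy\'arf\'as and S\'ark\"ozy asked what happens when $K_n$ is replaced by an $n$-vertex graph $G$ of large minimum degree. For two colours and $\delta(G)\geq\frac34n$, they showed that the optimal guarantee is a component of order $\delta(G)+1$ \cite{GS12}. For $k\geq3$, let $\e_k$ be the supremum of those $\e$ such that, for large $n$, Theorem \ref{thm:Kn} holds for all graphs with $\delta(G)\geq(1-\e)n$. They proved that $\e_k>0$, and conjectured that $\e_k\geq\frac{k-1}{k^2}$ \cite{GS17}. Their lower bound was improved by DeBiasio, Krueger and S\'ark\"ozy \cite{DKS}, and then by F\"uredi and Luo \cite{FL}, who obtained $\e_k\geq\frac1{6(k-1)^3}$. For three colours the value is known.

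\begin{theorem}[Guggiari and Scott \cite{GuS}, Rahimi \cite{R20}]\label{thm:56}
Every $3$-edge-coloured graph of order $n$ and minimum degree at least $\frac56n-1$ has a monochromatic component with at least $\frac n2$ vertices. Moreover, $\e_3=\frac16$.
\end{theorem}

\noindent
Our main result extends Theorem \ref{thm:56} to the whole range of degrees covered by the two-colour theorem of Gy\'arf\'as and S\'ark\"ozy. Define
\[
\phi(\e)=\begin{cases}
\frac12&\text{if }0\leq\e\leq\frac16,\\[2pt]
1-3\e&\text{if }\frac16\leq\e\leq\frac2{11},\\[2pt]
\frac12-\frac\e4&\text{if }\frac2{11}\leq\e<\frac15,\\[2pt]
\frac12-\frac\e2&\text{if }\frac15\leq\e<\frac29,\\[2pt]
\frac13&\text{if }\frac29\leq\e\leq\frac14.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $0\leq\e\leq\frac14$, and let $G$ be a graph of order $n$ with $\delta(G)\geq(1-\e)n-1$. Then every $3$-edge-colouring of $G$ has a monochromatic component of order at least $\phi(\e)n$.
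\end{theorem}

\noindent
The bound is best possible throughout.

\begin{theorem}\label{thm:sharp}
For every rational $\e\in[0,\frac14]$ and infinitely many $n$, there is a $3$-edge-coloured graph $G$ of order $n$ with $\delta(G)\geq(1-\e)n-1$ in which no monochromatic component has more than $\phi(\e)n$ vertices.
\end{theorem}

\noindent
For general $k$, Guggiari and Scott \cite{GuS} and DeBiasio and Krueger \cite{DK} refuted the conjecture of Gy\'arf\'as and S\'ark\"ozy by showing that $\e_k\leq\frac{k-2}{k(k-1)}$ for every prime power $k\geq3$. This led to a revised conjecture.

\begin{conjecture}[Guggiari and Scott \cite{GuS}]\label{conj}
For $k\geq3$, every $k$-edge-coloured graph of order $n$ and minimum degree at least $\bigl(1-\frac{k-2}{k(k-1)}\bigr)n$ has a monochromatic component with at least $\frac n{k-1}$ vertices.
\end{conjecture}

\noindent
DeBiasio and Krueger \cite[Problem 5.1]{DK} posed essentially the same problem for those $k$ for which an affine plane of order $k$ exists. We show that, among prime powers $k\geq3$, the statement holds only for $k=3$.

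\begin{theorem}\label{thm:pp}
If $k\geq4$ is a prime power, then $\e_k<\frac{k-2}{k(k-1)}$. More precisely,
\[
\e_k\leq\frac{k-2}{k^2}\quad\text{for even $k$},\qquad
\e_k\leq\frac{1+2(k-1)^{-2}}{k+2}\quad\text{for odd $k$},
\]
and $\e_5\leq\frac{16}{111}$.
\end{theorem}

\noindent
Nor is Conjecture \ref{conj} asymptotically correct.

\begin{theorem}\label{thm:34}
If $k-1\geq7$ is a prime power, then $\e_k\leq\frac3{4(k-1)}$.
\end{theorem}

\noindent
In Section \ref{sec:reduce} we reduce Theorem \ref{thm:main}, for $\e<\frac29$, to colourings that contain a particular configuration of six vertices. Section \ref{sec:finish} completes the proof. The examples for Theorem \ref{thm:sharp} are in Section \ref{sec:sharp}, and Theorems \ref{thm:pp} and \ref{thm:34} are proved in Section \ref{sec:counter}.

\section{Reducing the problem to colourings with a prism}\label{sec:reduce}
As in \cite{GuS}, we record only how the components intersect. This is the usual passage to a partite hypergraph (see \cite{F81,G77}).

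Let $G$ be as in Theorem \ref{thm:main}. Denote its red, blue and green components by $R_i$, $B_i$ and $G_i$ for $i=0,1,\dots$, where single vertices are allowed as components. A vertex of $R_r\cap B_b\cap G_g$ has \emph{type} $rbg$. A type is \emph{present} if some vertex has it. The \emph{weight} $w$ of a type, or of a set of types, is the proportion of vertices that it accounts for. We regard components as sets of present types, and write $c$ for the largest weight of a component. To \emph{relabel} is to permute the colours and renumber the components.

Two types \emph{meet} if they agree in some coordinate, and otherwise they \emph{miss} each other. By the degree condition, each present type misses weight at most $\e$.

We will often choose $A$ components and $B$ present types, and give each type a \emph{score}: the number of chosen components containing it, plus the number of chosen types that it misses. The average score of a vertex is then at most $Ac+B\e$.

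Suppose that $\e<\frac29$ and $c<\phi(\e)$. Increasing $\e$ if necessary, we may assume that $\e\geq\frac16$. In each of the three remaining ranges, the definition of $\phi$ gives
\begin{equation}\label{eq:stand}
2c<1,\qquad 4c+11\e<4,\qquad 4c+6\e<3,\qquad 9\e<2.
\end{equation}
The first and third inequalities also give $3c+3\e<2$. We assume \eqref{eq:stand} throughout this section.

A \emph{sunflower} consists of three present types, its \emph{petals}, that agree in one coordinate and are pairwise different in each of the other two. A type outside their common component misses at least one petal. Our first goal is to find a sunflower.

\begin{lemma}\label{lem:triangle}
If $100$, $010$ and $001$ are present, then some present type has no coordinate equal to $0$ and at least two equal to $1$.
\end{lemma}
\begin{proof}
Score using $R_0,B_0,G_0$ and the three given types. A type with exactly one $0$ misses one of the three. A type with no $0$ and at most one $1$ misses at least two. If the lemma fails, then every present type scores at least $2$, so $3c+3\e\geq2$, a contradiction.
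\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose that there is no sunflower. If $000$, $011$ and $122$ are present, then $101$ or $110$ is present.
\end{lemma}
\begin{proof}
Suppose not. Then every present type outside $R_0$ misses one of the three given types. Let $J$ be the weight of the types $rbg$ with $r\neq0$ and $b,g\geq2$. These miss both $000$ and $011$, so
\begin{equation}\label{eq:J}
J\leq c+3\e-1.
\end{equation}

Let $K\subseteq R_0$ be the set of present types meeting all three given types, so $w(K)\geq1-3\e$. A type $0bg$ with $b,g\geq2$ would form a sunflower with $000$ and $011$. Hence $K\subseteq\{020,021,002,012\}$.

Suppose that $K$ lies in $\{020,021\}$ or in $\{002,012\}$. The three components of the heavier type of this pair cover weight at least $1-\e$. They cover that type three times and the other type twice. Thus $3c\geq1-\e+\frac32(1-3\e)$, that is, $6c+11\e\geq5$, contrary to \eqref{eq:stand}.

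So $K$ contains a type from each pair. Neither $\{020,002,011\}$ nor $\{021,012,000\}$ is a sunflower. After interchanging blue and green if necessary, we may therefore assume that $020$ and $012$ are present. It follows that $R_0\subseteq B_1\cup G_0$: any other type in $R_0$ would form a sunflower with one of $000,020$ and one of $011,012$.

Let $u_{bg}=w((B_b\cap G_g)\setminus R_0)$ and $U=u_{02}+u_{21}$. The weight outside $B_1\cup G_0$ is $U+J+X$, where every type counted by the remainder $X$ has $b\notin\{1,2\}$ and $g\notin\{0,2\}$, and so misses both $020$ and $012$. A type outside $R_0$ that meets both $020$ and $012$ ends in $10$ or $22$. Therefore
\begin{equation}\label{eq:ex1}
2\e\geq1-w(R_0)-u_{10}-J+X.
\end{equation}
Also $2c\geq w(B_1)+w(G_0)\geq1-(U+J+X)+u_{10}$. Adding this to \eqref{eq:ex1} gives
\begin{equation}\label{eq:ex2}
3c+2\e+2J+U\geq2.
\end{equation}
There are three possibilities, each of which contradicts \eqref{eq:stand}.
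\begin{itemize}
\item If $u_{10}=0$, then \eqref{eq:J} and \eqref{eq:ex1} give $2c+5\e\geq2$.
\item If $u_{02}=0$ or $u_{21}=0$, then one of $000,011$ misses all the types counted by $U+J$. So $U+J\leq\e$, and \eqref{eq:J} and \eqref{eq:ex2} give $4c+6\e\geq3$.
\item Otherwise, choose present types outside $R_0$ ending in $10$, $02$ and $21$. Every type in $R_0$ misses one of them. So does every present type with one of these three endings, as there is no sunflower. Hence $w(R_0)+u_{10}+U\leq3\e$, and \eqref{eq:ex1} gives $U\leq5\e-1+J$. Now \eqref{eq:J} and \eqref{eq:ex2} give $6c+16\e\geq6$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:sunflower}
There is a sunflower.
\end{lemma}
\begin{proof}
Suppose not. Call three present types \emph{independent} if they pairwise miss each other.

\medskip\noindent
\textit{Case 1: there is an independent triple.} Label it $000,111,222$. The types meeting all three are the permutations of $012$, and they have total weight at least $1-3\e$. If only one of them is present, then its three components show that $3c\geq1-\e+2(1-3\e)$, contrary to \eqref{eq:stand}. An even and an odd permutation agree in exactly one coordinate, and would form a sunflower with a constant type. We may therefore assume that $120$ and $201$ are present and that no odd permutation is.

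For a present type $t$, let $a$ be the number of the six components of $120$ and $201$ that contain $t$. Let $m$ be the number of $000,111,222,120,201$ that $t$ misses. We claim that $a+3m\geq6$.

This is immediate if $t$ is an even permutation or $m\geq2$. Otherwise $t$ meets $120$, $201$ and exactly two constant types. Cyclically shifting both the coordinates and the symbols $0,1,2$ fixes $120$ and $201$, so we may assume that $t$ begins with $1$. Then $t=10g$ or $t=1b1$. In the first case $g\in\{0,1\}$, since otherwise $t,120,111$ is a sunflower. In the second case $b\in\{0,2\}$, since $t$ meets two constant types. Either way $a=3$ and $m=1$, which proves the claim. Averaging gives $6c+15\e\geq6$, contrary to \eqref{eq:stand}.

\medskip\noindent
\textit{Case 2: there is no independent triple.} No two components cover $G$. By K\H{o}nig's theorem, applied to the bipartite intersection graph of the blue and green components, there are three present types that are pairwise different in both blue and green. Exactly two of them agree in red. By Lemma \ref{lem:exchange}, we may label them $010,001,122$ in such a way that $100$ is also present. Then $111$ is absent, since $100,111,122$ is not a sunflower.

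We keep only the following facts, which are symmetric in the colours: $100,010,001$ are present, $111$ is absent, and some present type $d$ has one coordinate equal to $1$ and the other two at least $2$. By Lemma \ref{lem:triangle}, we may relabel so that $211$ is present as well.

\smallskip
(i) \emph{No type $11g$ or $1b1$ with $b,g\geq1$ is present.} Apart from $111$, such a type would form a sunflower with $211$ and one of $010,001$.

\smallskip
(ii) \emph{No type $rbg$ with $b,g\geq2$ is present.} As $rbg,100,211$ are not independent, we would have $r\in\{1,2\}$. Apply Lemma \ref{lem:exchange} to this triple. If $r=2$, we obtain $11g$ or $1b1$, contrary to (i). If $r=1$, we obtain $20g$ or $2b0$, which forms a sunflower with $100$ and one of $001,010$.

\smallskip
By (ii), and the symmetry between blue and green, we may assume that $d=r21$ with $r\geq2$. Since $001,211,d$ is not a sunflower, $d=221$.

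\smallskip
(iii) \emph{No type $r1g$ with $g\geq2$ is present.} Since $010,211,r1g$ is not a sunflower, we would have $r\in\{0,2\}$. If $r=0$, then $01g,221,100$ are independent. If $r=2$, then Lemma \ref{lem:exchange} applied to $21g,221,100$ gives $111$ or $12g$, both of which are absent.

\smallskip
As $2c<1$, there is a third green component. By (ii) and (iii), we may assume that some type $r02$ is present. Here $r\leq1$, since $100,001,r02$ is not a sunflower, and $r\neq1$, since $102,221,010$ would be independent. Thus $002$ is present. Lemma \ref{lem:triangle}, applied to $100,010,002$, gives a present type with no $0$ that agrees with $112$ in at least two coordinates. This contradicts (i), (ii) or (iii).
\end{proof}

\noindent
A \emph{prism} is a set of six present types that can be relabelled as
\begin{equation}\label{eq:prism}
111,\quad120,\quad102,\qquad222,\quad210,\quad201.
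\end{equation}
Equivalently, it consists of two sunflowers in different components of the same colour, whose other coordinates form two disjoint perfect matchings of the same $K_{3,3}$.

\begin{lemma}\label{lem:prism}
There is a prism.
\end{lemma}
\begin{proof}
Suppose not, and let $000,011,022$ be a sunflower. Let $H_0,\dots,H_5$ be the sets of present types outside $R_0$ that end in
\[
01,\quad02,\quad12,\quad10,\quad20,\quad21,
\]
respectively, and put $h_j=w(H_j)$, with indices modulo $6$. Every symmetry of this hexagon is induced by a relabelling that preserves the sunflower.

Call the other types outside $R_0$ \emph{exceptional}, and let $J$ now denote their weight. They miss at least two petals. The types outside $R_0$ meeting two given petals form a set $H_j\cup H_{j+3}$. Hence
\begin{equation}\label{eq:hex}
w(R_0)\geq1-3\e+J,\qquad h_j+h_{j+3}\geq1-c-2\e>0.
\end{equation}

\noindent
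\textit{Case 1: three alternate sets, say $H_0,H_2,H_4$, are non-empty.} Choose a type from each. Every type in $R_0$ misses one of the chosen types. So does every type in $H_0\cup H_2\cup H_4$, since otherwise one red component meets all three sets and we have a prism. Thus
\begin{equation}\label{eq:odd}
h_1+h_3+h_5+J\geq1-3\e.
\end{equation}
If $H_1,H_3,H_5$ are also non-empty, then the same holds for the even indices. Adding the two inequalities gives $2-6\e\leq1-w(R_0)+J\leq3\e$, contrary to \eqref{eq:stand}.

So we may assume that $H_5$ is empty. The chosen type in $H_2$ shows that $B_1\cup G_2$ contains all of $R_0$ apart from weight at most $\e$. By \eqref{eq:hex} and \eqref{eq:odd},
\[
2c\geq w(B_1)+w(G_2)\geq h_1+h_3+2h_2+w(R_0)-\e\geq4-2c-11\e,
\]
again contrary to \eqref{eq:stand}.

\medskip\noindent
\textit{Case 2: a set of even index and a set of odd index are empty.} They are not opposite, by \eqref{eq:hex}, so we may take them to be $H_4$ and $H_5$. Then $H_1$ and $H_2$ are non-empty. No choice of three components and three present types can give every exceptional type score at least $1$ and every other present type score at least $2$. Indeed, this would give $3c+3\e\geq2-J$, and hence $4c+6\e\geq3$ by \eqref{eq:hex}.

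Let $r02\in H_1$. Then $r10$ is present, since otherwise $R_0,B_0,G_2$ and $r02,000,022$ would be such a choice. Symmetrically, if $s12\in H_2$, then $s01$ is present. If we can take $r\neq s$, then $000,r02,s01$ and $011,r10,s12$ form a prism. Otherwise $H_1=\{r02\}$ and $H_2=\{r12\}$.

Now score using $R_0,R_r,G_2$ and $r02,r12,022$. Every type lies in $R_r\cup G_2$ or misses one of $r02,r12$. The types in $H_1\cup H_2$ lie in both $R_r$ and $G_2$. The types in $R_0$ gain a further point from $R_0$, and those in $H_0\cup H_3$ gain one by missing $022$. This is a choice of the kind just excluded.
\end{proof}

\section{Completing the proof for three colours}\label{sec:finish}
Let $\Lambda$ be the set of types in $\{0,1,2\}^3$ whose coordinates sum to $0$ modulo $3$. It splits into three \emph{classes}
\[
\{000,111,222\},\qquad\{012,120,201\},\qquad\{021,102,210\}.
\]
A member of $\Lambda$ misses the other two members of its class and meets the rest of $\Lambda$. A type outside $\Lambda$ misses at least one member of each class. This is clear for the first class, and follows for the others by translating modulo $3$ by a member of $\Lambda$.

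\subsection{The range $\e<\frac29$}
We continue to assume that $c<\phi(\e)$ and $\frac16\leq\e<\frac29$. A sunflower gives $c\geq1-3\e$, so Lemma \ref{lem:sunflower} already proves Theorem \ref{thm:main} for $\e\leq\frac2{11}$. We are left with two possibilities:
\[
\text{(I)}\quad\e<\tfrac15\ \text{ and }\ 4c+\e<2;
\qquad\qquad
\text{(II)}\quad\e<\tfrac29\ \text{ and }\ 2c+\e<1.
\]
By Lemma \ref{lem:prism}, we may assume that the types \eqref{eq:prism} are present. Call a present type outside $R_1\cup R_2$ \emph{regular} if it ends in $00$, $12$ or $21$, and \emph{irregular} otherwise. The symmetries of the prism induce all permutations of these three endings.

Every type misses at least one member of the prism. Regular types miss two, and irregular types miss at least three. Let $x$ and $y$ be the weights of the regular and irregular types, and let $z$ be the weight of the types in $R_1\cup R_2$ that miss at least two members. Then
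\begin{equation}\label{eq:xy}
x+y\geq1-2c,\qquad x+2y+z\leq6\e-1.
\end{equation}
If $x=0$, these give $4c+6\e\geq3$, contrary to \eqref{eq:stand}. So there is a regular type.

\medskip\noindent
\textit{Case 1: all regular types have the same ending.} We may assume that $000$ is one of them. Put $f=w(100)+w(200)$, and score using $R_1,R_2,B_0,G_0$ and $000$. Every present type that is not irregular scores at least $2$, and $100$ and $200$ score $3$. Hence
\[
4c+\e\geq2+f-2y.
\]
Under (II) this gives $y>\frac\e2$, while $x+y>\e$. So $6\e-1>\frac32\e$ by \eqref{eq:xy}, which is false.

Now assume (I). The types missing exactly one member of the prism have weight $1-x-y-z$. They are the members of the prism and the types in $R_1\cup R_2$ ending in $00$, $12$ or $21$. All of them miss $000$, except for
\[
120,\quad102,\quad210,\quad201,\quad100,\quad200.
\]
Suppose that some irregular type $t=rbg$ has $b,g\neq0$. Interchanging the symbols $1$ and $2$ if necessary, we have $b,g\notin\{0,2\}$. Each of the six displayed types then misses one of $t,120,102$. Thus $1\leq4\e+x+y+z\leq10\e-1$, contrary to (I).

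So every irregular type lies in $B_0\cup G_0$ and scores at least $1$. This gives $4c+\e\geq2+f-y$, and so $y>f$. In particular there is an irregular type, which by symmetry we may take to be $t=r0g$ with $g\neq0$. Each of the first four displayed types misses one of $t,120,210$. Thus $1\leq4\e+f+x+y+z\leq10\e-1$, again contrary to (I).

\medskip\noindent
\textit{Case 2: two regular types have different endings.} Call them $p=r00$ and $p'=s12$. Give $102$ and $210$ value $1$, and give $p,111,222,p',120,201$ value $\frac12$. Let $v(t)$ be the total value missed by a type $t$. The average of $v$ is at most $5\e$.

We have $v(t)\geq1$ for every $t$. If $r=s$, we may call this label $0$, and the claim follows from the properties of $\Lambda$. If $r\neq s$, then one of $p,p'$ differs from $t$ in red. Changing its red coordinate to that of the other cannot increase $v(t)$, so the claim follows from the case $r=s$. Hence $\e\geq\frac15$, and (II) holds.

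Suppose that no red component contains regular types with different endings. Then $v\geq\frac32$ on regular types: one ending in $00$ misses $111,222,p'$, one ending in $12$ misses $120,201,p$, and one ending in $21$ misses $102,210$. Irregular types miss at least three members of the prism, so they also have $v\geq\frac32$. Thus $5\e\geq1+\frac12(x+y)>1+\frac\e2$, contrary to (II).

We may therefore take $r=s=0$, so that at least eight members of $\Lambda$ are present. Not all nine are, since every type misses at least two of them and $9\e<2$. After a translation, $000$, $111$ and the six permutations of $012$ are present, and $222$ is absent. We are now free to permute the colours and to interchange the symbols $0$ and $1$.

For a present type, let $a$ be the number of its coordinates in $\{0,1\}$, let $m$ be the number of permutations that it misses, and let $m'$ be the number of $000,111$ that it misses. Put
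\[
P=a+\tfrac m2-3,\qquad Q=m'+\tfrac m2-1.
\]
By (II), their averages satisfy
\begin{equation}\label{eq:PQ}
\overline P\leq6c+3\e-3<0,\qquad\overline Q\leq5\e-1<1-4\e.
\end{equation}
All present types other than $000$ and $111$ have $m\geq2$. So $w(000)+w(111)\geq1-3\e>\e$, and no present type has $a=0$. Up to symmetry, the remaining possibilities are as follows, where $*$ stands for any symbol greater than $2$.
\[
\begin{array}{c|ccccccccc}
&000&001&012&002&00*&01*&022&02*&0{*}{*}\\\hline
m&0&2&2&2&2&3&2&3&4\\
P&0&1&0&0&0&1/2&-1&-1/2&0\\
Q&0&0&0&1&1&1/2&1&3/2&2
\end{array}
\]
Note that $P+Q$ and $P+2Q$ are never negative.

As $\overline P<0$, we may assume that some type $02g$ with $g\geq2$ is present. The only types meeting all of $02g,111,210,201$ are $011$, $221$ and $21g$. Hence
\begin{equation}\label{eq:three}
w(011)+w(221)+w(21g)\geq1-4\e.
\end{equation}
By \eqref{eq:PQ}, one of these types is present and has $P+Q<1$. By the table, it is $221$ or $212$. Both are equivalent to $022$ under our symmetries, so we may repeat the argument with $g=2$. We may then assume that both $022$ and $221$ are present.

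By \eqref{eq:three} and its analogue for $221$, each of the disjoint sets $\{011,221,212\}$ and $\{001,022,202\}$ has weight at least $1-4\e$. On both sets $P+2Q=1$. Thus $\overline P+2\overline Q\geq2(1-4\e)$, contrary to \eqref{eq:PQ}. This proves Theorem \ref{thm:main} for $\e<\frac29$.

\subsection{The range $\frac29\leq\e\leq\frac14$}
Suppose that $c<\frac13$. Then each colour has at least four components. The three components containing any vertex cover weight at least $\frac34$, so every component has weight greater than $\frac1{12}$. Summing over the components $C$ of colour $i$, put $s_i=\sum w(C)^2$ and
\[
e_i=\tfrac13-s_i=\sum w(C)\bigl(\tfrac13-w(C)\bigr)>\tfrac1{12}\bigl(\tfrac43-1\bigr)=\tfrac1{36}.
\]
Thus $E=e_1+e_2+e_3$ satisfies $\frac1{12}<E\leq1$.

Any two components satisfy $w(C)w(D)\geq\frac13(w(C)+w(D))-\frac19$. Summing over the components $C$ and $D$ of two distinct colours $i$ and $j$, we obtain
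\begin{align*}
p_{ij}:=\sum w(C\cap D)^2&\geq2\sum w(C\cap D)w(C)w(D)-s_is_j\\
&\geq\tfrac23(s_i+s_j)-\tfrac29-s_is_j=\tfrac19-\tfrac13(e_i+e_j)-e_ie_j.
\end{align*}
Hence $\sum_{i<j}p_{ij}\geq\frac13-\frac23E-\frac13E^2\geq\frac13-E$.

Choose two vertices independently and uniformly at random, and let $N$ be the number of coordinates in which their types agree. The quantity $N-\frac23\binom N2$ is at least $1$ for $N=1,2,3$. Therefore
\[
\tfrac34\leq\mathbb P(N\geq1)\leq\sum_is_i-\tfrac23\sum_{i<j}p_{ij}\leq\tfrac79-\tfrac13E<\tfrac34.
\]
This contradiction completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of sharpness}\label{sec:sharp}
A finite set of types with $k$ coordinates and positive rational weights gives $k$-edge-coloured graphs of infinitely many orders. Replace each type by a number of vertices proportional to its weight. Join two vertices whenever their types meet, and colour the edge with a coordinate in which they agree.

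Call the set of types with a given symbol in a given coordinate a \emph{block}. Every monochromatic component lies within a block. If the total weight is $W$ and each type misses weight at most $M$, then the minimum degree is at least $(1-M/W)n-1$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In each case the total weight is $1$. The first and last examples are the affine plane colourings from \cite{G77} and \cite{GS17}.

\medskip\noindent
\textit{Case: $\e\leq\frac16$.} Give $100,010,001,111$ weight $\frac14$ each. Any two of them meet, and all blocks have weight $\frac12$.

\medskip\noindent
\textit{Case: $\frac16\leq\e<\frac15$.} Give $120,102,210,201$ weight $\alpha$ each, $111$ and $222$ weight $\frac\e2$ each, $000$ weight $\beta$, and $100$ and $200$ weight $\gamma$ each, where
\[
(\alpha,\beta,\gamma)=\begin{cases}
(\e,\ 6\e-1,\ 1-\frac{11}2\e)&\text{if }\e\leq\frac2{11},\\[2pt]
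(\frac14-\frac38\e,\ \frac\e2,\ 0)&\text{if }\e\geq\frac2{11}.
\end{cases}
\]
The weights missed by these four kinds of type are $\alpha$, $\frac\e2+\beta+\gamma$, $\e$ and $\frac\e2$, all at most $\e$. The heaviest blocks have weight $2\alpha+\frac\e2+\gamma=2\alpha+\beta+2\gamma=\phi(\e)$.

\medskip\noindent
\textit{Case: $\frac15\leq\e<\frac29$.} Give the six permutations of $012$ weight $\frac\e2$ each, and give $000$ and $111$ weight $\frac12(1-3\e)\leq\e$ each. Every type misses weight at most $\e$, and the heaviest blocks have weight $\frac12(1-\e)$.

\medskip\noindent
\textit{Case: $\e\geq\frac29$.} Give the members of $\Lambda$ weight $\frac19$ each. Every type misses weight $\frac29$, and all blocks have weight $\frac13$.
\end{proof}

\section{Counterexamples for infinitely many $k$}\label{sec:counter}
In the notation of Section \ref{sec:sharp}, if every block has weight less than $\frac W{k-1}$, then $\e_k\leq M/W$. As in \cite{DK,GuS}, we start from an affine plane and adjust weights to make this inequality strict. We gain by also letting some weight leave the block of its own line.

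\subsection{Powers of two}
\begin{lemma}\label{lem:array}
Let $k\geq3$ and $d\geq1$. Let $A_{ij}$, for distinct $i,j\in[k]$, be subsets of equal size of an $N$-element set $A$. Suppose that each row and each column of the array $(A_{ij})$ partitions $A$, and that each element lies in a common set $A_{ij}$ with all but at most $d$ of the others. Then
\[
\e_k\leq\Bigl(\frac Nd+\frac k{k-2}\Bigr)^{-1}.
\]
\end{lemma}
\begin{proof}
Fix a rational $\eta>0$, and use the following types in $[k]^k$.
\begin{itemize}
\item For $x\in A$, the type whose $i$th coordinate is the $j$ with $x\in A_{ij}$, with weight $1$.
\item For $j\in[k]$, the constant type $u_j=(j,\dots,j)$, with weight $\eta$.
\item For $j\neq l$, the type $v_{jl}$ obtained from $u_j$ by changing its $j$th coordinate to $l$, with weight $\frac d{(k-1)(k-2)}$.
\end{itemize}
The total weight is $W=N+\frac{kd}{k-2}+k\eta$. In coordinate $i$, the symbol $i$ is used only by $u_i$, and the other $k-1$ blocks all have the same weight $\frac{W-\eta}{k-1}$.

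Since column $j$ covers $A$, every element of $A$ meets $u_j$ and every $v_{jl}$. So it misses weight at most $d$. Both $u_j$ and $v_{jl}$ meet every $v_{ab}$ with $j\in\{a,b\}$, and there are $(k-1)(k-2)$ other types $v_{ab}$. We may therefore take $M=d+k\eta$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pp} for even $k$]
We use a classical maximal arc of degree $\frac k2$ (see \cite{D69}). With $\mathrm{Tr}\colon\F_k\to\F_2$ the trace, let
\[
A=\{(x,y)\in\F_k^2:x\neq0,\ \mathrm{Tr}(y/x^2)=1\}.
\]
Each vertical line other than $x=0$ contains $\frac k2$ points of $A$, so $N=\frac12k(k-1)$.

For $i,j\in\F_k$, let $A_{ij}$ be the part of $A$ on the line $y=ix+j^2$. On this line $\mathrm{Tr}(y/x^2)=\mathrm{Tr}((i+j)/x)$. So $A_{ii}$ is empty, and $|A_{ij}|=\frac k2$ for $i\neq j$. Row $i$ comes from a parallel class and column $j$ from the non-vertical lines through $(0,j^2)$, so both partition $A$. Two points share a set unless they lie on a vertical line. Lemma \ref{lem:array}, with $d=\frac k2-1$, gives $\e_k\leq\frac{k-2}{k^2}$.
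\end{proof}

\subsection{Odd prime powers}
\begin{proof}[Proof of Theorem \ref{thm:pp} for odd $k$]
Let $\chi$ be the quadratic character of $\F_k$, and give $(x,y)\in\F_k^2$ weight $\frac12(1-\chi(x^2-y))$. The points $P_t=(t,t^2)$ of the parabola have weight $\frac12$. All other points have weight $0$ or $1$, and those of weight $1$ are called \emph{interior}.

Recall that $\sum_x\chi(x^2-D)=-1$ for $D\neq0$. Hence the tangents $y=2tx-t^2$ have weight $\frac12$, all other non-vertical lines have weight $\frac{k+1}2$, and vertical lines have weight $\frac k2$. The $k$ colours are the non-horizontal directions, and the type of a point lists the lines through it in these directions. We make two changes.

First, add weight $\sigma\in(0,\frac12]$ to each point of the axis $y=0$, and a further $\beta\geq-\frac12$ to the origin. The total weight becomes $W=\frac12k^2+k\sigma+\beta$. Points of weight $0$ are discarded.

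Second, for each $t\neq0$, cut $P_t$ into one or more pieces. In the type of each piece, replace the tangent by a parallel line through one of the $\frac{k-1}2$ interior points on the line $y=t^2$. Call these parallel lines \emph{available}. The line $y=2tx$ meets $y=t^2$ at $(t/2,t^2)$, so it is available exactly when $\chi(-3)=-1$.

Two points or pieces can now miss each other only if they lie on a horizontal line, or if one is a piece of $P_t$ and the other is $(t/2,0)$. So an interior point misses weight at most $\frac{k-1}2$. A piece of $P_t$ meets the other pieces of $P_t$ and an interior point on its horizontal line, so it misses at most $\frac{k+1}2-\frac32+\sigma\leq\frac{k-1}2$. A point of the axis misses at most $(k-1)\sigma+1+\beta$.

\medskip\noindent
\textit{Case: $\chi(-3)=-1$.} Take $\beta=-\frac12$ and $\sigma=\frac{k-2}{2(k-1)}$, and move all of $P_t$ to the line $y=2tx$. This replaces the weight removed from the origin. So every block has weight at most $\frac{k+1}2+\sigma=\frac{W-\sigma}{k-1}$. We may take $M=\frac{k-1}2$, which gives
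\[
\e_k\leq\frac1{k+2-(k-1)^{-2}}.
\]
This is stronger than the stated bound for odd $k$. The case includes $k=5$, where the value is $\frac{16}{111}<\frac3{20}$.

\medskip\noindent
\textit{Case: $\chi(-3)\neq-1$.} Take $\beta=\frac1{k-1}$ and $\sigma=\frac12-\beta+\eta$, for a small rational $\eta>0$. Share $P_t$ equally among the available lines. Each receives weight $\beta$, and none contains the origin. So every block has weight at most $\frac{k+1}2+\sigma+\beta=\frac{W-\eta}{k-1}$. Here
\[
W=\tfrac12(k-1)(k+2)+k\eta,\qquad M=\tfrac12(k-1)+\beta+(k-1)\eta,
\]
and letting $\eta\to0$ gives the stated bound.

Finally, that bound is less than $\frac{k-2}{k(k-1)}$ precisely when $k^2-7k+4>0$, which holds for $k\geq7$.
\end{proof}

\subsection{An improvement by a constant factor}
We will split one line from each parallel class of the plane of order $k-1$. The lines that we use are finite analogues of the tangents to a deltoid.

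\begin{lemma}\label{lem:lines}
For each prime power $q$, the affine plane over $\F_q$ contains $q+1$ lines, one in each direction, such that no point lies on four of them, and each has at least $\frac{q-3}2$ points lying on none of the others.
\end{lemma}
\begin{proof}
Identify the plane with $\F_{q^2}$. For each of the $q+1$ elements $\omega$ with $\omega^{q+1}=1$, let
\[
\ell_\omega=\{z:\omega z-z^q=\omega^2-\omega^{-1}\}.
\]
The $\F_q$-linear maps $z\mapsto\omega z-z^q$ have distinct one-dimensional kernels. The image of such a map is contained in $\{y:y^q=-y/\omega\}$, and so equals this set, which contains $\omega^2-\omega^{-1}$. Thus the $\ell_\omega$ are lines in distinct directions.

We have $z\in\ell_\omega$ exactly when $\omega$ is a root of $T^3-zT^2+z^qT-1$, so no point is on four of the lines. If $z\in\ell_\omega\cap\ell_\alpha$ with $\alpha\neq\omega$, then the third root is $\beta=(\omega\alpha)^{-1}$, and $z=\omega+\alpha+\beta$. The involution $\alpha\mapsto(\omega\alpha)^{-1}$ on the $(q+1)$st roots of unity has at most two fixed points, and hence at most $\frac{q+3}2$ orbits. So $\ell_\omega$ contains at most $\frac{q+3}2$ such points $z$.
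\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:34}]
Put $q=k-1$, and call the lines of Lemma \ref{lem:lines} \emph{special}. Fix a rational $\eta\in(0,\frac18)$, and give weight $1+j\eta$ to each point lying on exactly $j$ special lines. Then $W=q^2+\eta q(q+1)$. A line that is not special crosses $q$ special lines, and so has weight $q+\eta q<W/q$. A special line has weight $q+2\eta q$.

The colours are the $k$ directions, and the blocks are the lines, except that each special line $\ell$ is divided into two blocks. One of them, $S_\ell$, has weight exactly $\frac q4$ and is taken from points on no other special line, cutting a point into two pieces if necessary. This is possible since $\frac{q-3}2\geq\frac q4$. The other block has weight $\frac34q+2\eta q<q$. So all blocks have weight less than $W/q$.

A point or piece in $S_\ell$ misses at most the other block of $\ell$. Any other point or piece misses at most the sets $S_\ell$ of the special lines through it, and there are at most three of these. We may therefore take $M=\frac34q+2\eta q$. Letting $\eta\to0$ gives $\e_k\leq\frac3{4q}$.
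\end{proof}

\section{Conclusion}
Theorems \ref{thm:main} and \ref{thm:sharp} settle the three-colour problem for minimum degree at least $\frac34n$. For more colours, Conjecture \ref{conj} is false whenever $k\geq4$, $k\neq6$, and one of $k$ and $k-1$ is a prime power. We have not determined $\e_k$ for any $k\geq4$.

\begin{question}
Is $\e_4=\frac18$? Is $k\e_k$ bounded away from zero?
\end{question}

\noindent
A positive answer to the second question would have consequences in design theory. A \emph{configuration} $v_k$ has $v$ points and $v$ lines, with $k$ points on each line, $k$ lines through each point, and at most one line through any two points. Suppose that $v=k^2-k+1+d$ with $1\leq d\leq k-2$. Then each point is non-collinear with exactly $d$ others, and each line is disjoint from exactly $d$ others. Suppose also that there are pairwise disjoint lines $L_0,\dots,L_d$, as is automatic when $d=1$.

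Every other line meets each $L_i$. Index these lines by their points on $L_0$ and $L_1$, and delete the points of $L_0\cup\dots\cup L_d$. Each row and each column of the resulting array has one empty cell and $k-1$ disjoint sets of size $k-1-d$, and exactly $(k-1)(k-1-d)$ points remain. Lemma \ref{lem:array} therefore gives
\[
\e_k\leq\Bigl(\frac{(k-1)(k-1-d)}d+\frac k{k-2}\Bigr)^{-1}.
\]
For instance, Baker's elliptic semiplane $45_7$ \cite{B78}, whose lines fall into parallel classes of size three, gives $\e_7\leq\frac5{67}$, against the conjectured $\frac5{42}$. Even a proof that $k^2\e_k\to\infty$ would have to rule out configurations $(k^2-k+2)_k$ for all large $k$.

\end{document}
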